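\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
  \newtheorem{defn}[thm]{Definition}
  \newtheorem{example}[thm]{Example}
  \newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand\pl{\partial}
\newcommand\bpl{\bar{\partial}}
\newcommand\dd{{\mathrm d}}
\newcommand\sm{\sigma}
\newcommand\kp{\kappa}
\newcommand\ld{\lambda}
\newcommand\ta{\theta}
\newcommand\Ta{\Theta}
\newcommand\BC{\mathbb{C}}
\newcommand\BR{\mathbb{R}}
\newcommand\bfI{\mathbf{I}}
\newcommand\ii{\sqrt{-1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Integrability of Hessian equations of recursive type]
{A short proof of integrability for \\ Hessian equations of recursive type}
\author{Claude}
\date{Autonomous unpublished manuscript}


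\begin{abstract}
Tsai, Tsui and Wang used a variation of quadrics ansatz to turn real and
complex Hessian equations into a system of ordinary differential equations.
They proved that this system is completely integrable when the coefficients
obey a three-term recurrence. We give a short proof of their theorem. The
polynomial that governs the system is one entry of a product of commuting
$2\times2$ matrices applied to a fixed vector. Cramer's rule then gives the
first integrals, and the product rule for determinants gives the reduction to
abelian integrals. The argument needs no classification of the equations and
no division into cases.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n\geq1$ and real numbers $c_{-1},c_0,\ldots,c_n$, and write
$\sm_k$ for the $k$-th elementary symmetric function, with $\sm_0=1$. We
consider the Hessian equation
\begin{align}\label{H_eqn}
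    c_n\sm_{n+1}(A)+c_{n-1}\sm_n(A)+\cdots+c_0\sm_1(A)+c_{-1} &= 0 ~.
\end{align}
Here $A$ is either the Hessian $\nabla^2f$ of a function on a domain in
$\BR^{n+1}$, or the complex Hessian $\pl\bpl u$ of a real-valued function on a
domain in $\BC^{n+1}$. We assume that $c_0,\ldots,c_n$ are not all zero, since
otherwise \eqref{H_eqn} does not involve $A$. For $p=(p_1,\ldots,p_n)$, put
\begin{align*}
    F(p)=\sum_{k=0}^n c_k\sm_k(p) \quad\text{and}\quad
    G(p)=\sum_{k=0}^n c_{k-1}\sm_k(p) ~,
\end{align*}
and abbreviate $\pl/\pl p_i$ to $\pl_i$.

In \cite{TTW}, Tsai, Tsui and Wang look for solutions of the form
\begin{align}\label{ansatz}
    f(x_1,\ldots,x_n,s)=\frac12\sum_{j=1}^n p_j(s)\,x_j^2+r(s) ~,
    \qquad u(z)=4f(\re z) ~.
\end{align}
For such functions, both versions of \eqref{H_eqn} amount to the ODE system
\begin{align}
    F\,p_i'' &= 2\,(p_i')^2\,\pl_iF \qquad\text{for } i=1,\ldots,n ~,
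      \label{ODE_p}\\
    F\,r'' &= -G ~. \label{ODE_r}
\end{align}
They single out the following class of equations.

\begin{defn}
    Equation \eqref{H_eqn} has \emph{recursive type} $(a_0,a_1)\in\BR^2$ if
    \begin{align}\label{recurrence}
        c_{k-1}=a_1c_k-a_0c_{k+1} \qquad\text{for } k=1,\ldots,n-1 ~.
    \end{align}
\end{defn}

The Monge--Amp\`ere equation and the $J$-equation have type $(0,0)$. The
special Lagrangian equation and the deformed
Hermitian--Yang--Mills/Leung--Yau--Zaslow (dHYM/LYZ) equation have type
$(1,0)$. The purpose of this note is to give a short proof of the main theorem
of \cite{TTW}.

\begin{thm}[{\cite[Theorems 1.2 and 5.5]{TTW}}]\label{thm_main}
    Let \eqref{H_eqn} have recursive type $(a_0,a_1)$. Set
    $q(x)=x^2+a_1x+a_0$ and
    \begin{align*}
        \kp=\frac{F^2}{p_1'\cdots p_n'} ~,\qquad
        \xi_i=\frac{q(p_i)}{p_i'} \quad\text{for } i=1,\ldots,n ~.
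    \end{align*}
    The following hold on the region where $F,p_1',\ldots,p_n'$ are nonzero.
    \begin{enumerate}
        \item The functions $\kp$ and $\xi_2-\xi_1,\ldots,\xi_n-\xi_1$ are
        first integrals of \eqref{ODE_p}.
        \item Along each solution,
        $(\xi_i')^2=k_1+k_2\prod_{j=1}^n\xi_j$ for every $i$, where
        \begin{align*}
            k_1=a_1^2-4a_0 \quad\text{and}\quad
            k_2=\frac{4}{\kp}\bigl(c_{n-1}^2-a_1c_{n-1}c_n+a_0c_n^2\bigr) ~.
        \end{align*}
        \item The system is completely integrable: \eqref{ODE_p} and
        \eqref{ODE_r} are solved by quadratures. Moreover, \eqref{ODE_p} is
        Hamiltonian, and the $n$ integrals in \textup{(1)} are in involution
        and independent on an open dense set.
    \end{enumerate}
\end{thm}

Remarks~\ref{rmk_nonzero} and \ref{rmk_k2} show that the condition $F\neq0$ is
automatic, and that the factor $1/\kp$ in $k_2$ cannot be dropped.

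The proof in \cite{TTW} sorts the recursive polynomials $F$ into three families
according to the roots of $q$ \cite[Proposition 5.4]{TTW}. It then derives one
polynomial identity by rearranging sums of symmetric functions, and checks a
second one family by family \cite[Lemma A.2]{TTW}. We replace all three steps
with the observation that $F$ is the first entry of
\begin{align*}
    \begin{bmatrix} p_1 & 1\\ -a_0 & p_1+a_1\end{bmatrix}\cdots
    \begin{bmatrix} p_n & 1\\ -a_0 & p_n+a_1\end{bmatrix}
    \begin{bmatrix} c_n\\ c_{n-1}\end{bmatrix} ~.
\end{align*}
These matrices commute, and the $j$-th one has determinant $q(p_j)$. The two
identities become Cramer's rule and the product rule for determinants.

The model for this formula is the treatment of type $(1,0)$ in
\cite[Section 2]{TTW} by means of the complex product $\prod_j(1+\ii\,p_j)$.
In special Lagrangian geometry, the reduction of an evolving family of quadrics
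to quadratures goes back to Lawlor \cite{Lawlor} and Joyce \cite{Joyce}. Our
only tool, the companion matrix of a linear recurrence, is classical.

The other theorem in the introduction of \cite{TTW} concerns entire solutions.
The \emph{phase} of $f$ or $u$ is $\Ta=\sum_{j=1}^{n+1}\arctan\ld_j$, where the
$\ld_j$ are the eigenvalues of $A$. It is \emph{subcritical} if
$|\Ta|<(n-1)\frac{\pi}{2}$.

\begin{thm}[{cf.\ \cite[Theorem 1.3]{TTW}}]\label{thm_entire}
    Let $n\geq2$. Every subcritical $\Ta$ is the phase of a non-polynomial
    entire solution of the special Lagrangian equation on $\BR^{n+1}$, and of a
    non-polynomial entire solution of the dHYM/LYZ equation on $\BC^{n+1}$.
\end{thm}

This statement does not need Theorem~\ref{thm_main}, because it is enough to
add a quadratic form to a harmonic function of two variables. That
construction is not new: it is pointed out in the introduction of Warren's
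paper \cite{Warren}. We include it so that both theorems are proved here. Other
explicit subcritical solutions can be found in \cite{Li21, TTW, FLW}. For the
special Lagrangian equation at the critical phase, see \cite{Warren} in
dimension three and Li \cite{Li26} in higher dimensions. Above the critical
phase, Yuan \cite{Yuan} proved that entire solutions of that equation are
quadratic.

Section~\ref{sec_general} proves Theorem~\ref{thm_main}, and
Section~\ref{sec_entire} proves Theorem~\ref{thm_entire}. For completeness, the
appendix derives the ODE system from the ansatz. No result from the literature
is used in the proofs.

\section{Equations of recursive type}\label{sec_general}

\subsection{A product formula for $F$}

Let
\begin{align*}
    T=\begin{bmatrix} 0 & 1\\ -a_0 & a_1\end{bmatrix} \quad\text{and}\quad
    w=\begin{bmatrix} c_n\\ c_{n-1}\end{bmatrix} ~.
\end{align*}
The recurrence \eqref{recurrence} says that $T$ sends $(c_{k+1},c_k)$ to
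$(c_k,c_{k-1})$ for $k=1,\ldots,n-1$. Since $T$ moves the second entry of any
vector to the first place, the first entry of $T^{n-k}w$ is $c_k$ for all
$k=0,\ldots,n$. Therefore
\begin{align}\label{product}
    v:=(p_1\bfI+T)\cdots(p_n\bfI+T)\,w=\sum_{k=0}^n\sm_k(p)\,T^{n-k}w
      =\begin{bmatrix} F\\ E\end{bmatrix} ~,
\end{align}
where the last equality defines the polynomial $E(p)$. Note that
$\det(x\bfI+T)=q(x)$.

\begin{lem}\label{lem_key}
    With $D=c_{n-1}^2-a_1c_{n-1}c_n+a_0c_n^2$, one has
    \begin{align}
        q(p_i)\,\pl_iF &= (p_i+a_1)F-E \qquad\text{for } i=1,\ldots,n ~,
          \label{id1}\\
        E^2-a_1EF+a_0F^2 &= D\prod_{j=1}^n q(p_j) ~. \label{id2}
    \end{align}
\end{lem}

\begin{proof}
The factors in \eqref{product} commute, so $(p_i\bfI+T)\,\pl_iv=v$. Cramer's
rule for the first entry of $\pl_iv$ reads
\begin{align*}
    q(p_i)\,\pl_iF=\det\begin{bmatrix} F & 1\\ E & p_i+a_1\end{bmatrix} ~,
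\end{align*}
which is \eqref{id1}. The factors also commute with $T$, so their product
carries the columns $Tw,w$ to the columns $Tv,v$:
\begin{align*}
    \begin{bmatrix} E & F\\ a_1E-a_0F & E\end{bmatrix}
    =(p_1\bfI+T)\cdots(p_n\bfI+T)
    \begin{bmatrix} c_{n-1} & c_n\\ a_1c_{n-1}-a_0c_n & c_{n-1}\end{bmatrix} ~.
\end{align*}
Taking determinants gives \eqref{id2}.
\end{proof}

\subsection{The first integrals}

\begin{proof}[Proof of Theorem~\ref{thm_main} (1) and (2)]
By \eqref{ODE_p},
\begin{align}\label{kappa_der}
    \kp'=\frac{F}{p_1'\cdots p_n'}\sum_{i=1}^n
    \Bigl(2p_i'\,\pl_iF-\frac{p_i''}{p_i'}\,F\Bigr)=0 ~.
\end{align}
By \eqref{ODE_p} and \eqref{id1},
\begin{align*}
    \xi_i'=2p_i+a_1-q(p_i)\frac{p_i''}{(p_i')^2}
          =2p_i+a_1-\frac{2q(p_i)\,\pl_iF}{F}
          =\frac{2E}{F}-a_1 ~.
\end{align*}
The right-hand side is the same for all $i$, which proves (1). Squaring, and
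using \eqref{id2} and $q(p_j)=\xi_jp_j'$, we get
\begin{align*}
    (\xi_i')^2=a_1^2-4a_0+\frac{4\,(E^2-a_1EF+a_0F^2)}{F^2}
              =a_1^2-4a_0+\frac{4D}{\kp}\prod_{j=1}^n\xi_j ~.
\end{align*}
This is (2).
\end{proof}

\subsection{Complete integrability}

Part (3) is a routine consequence of (1) and (2).

\begin{proof}[Proof of Theorem~\ref{thm_main} (3)]
Let $\mu_j$ be the constant $\xi_j-\xi_1$. Solutions are real analytic because
$F\neq0$. So either $\xi_1$ is constant, or the zeros of $\xi_1'$ are isolated,
and between them (2) determines $\xi_1(s)$ through the abelian integral
\begin{align*}
    s=\pm\int\frac{\dd\xi_1}{\sqrt{k_1+k_2\prod_{j=1}^n(\xi_1+\mu_j)}} ~.
\end{align*}
Each $p_i$ is strictly monotone, so $q(p_i)$ vanishes for at most two values of
$s$. Away from these values, the definition of $\xi_i$ gives
\begin{align*}
    \int\frac{\dd p_i}{q(p_i)}=\int\frac{\dd s}{\xi_1(s)+\mu_i} ~,
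\end{align*}
which determines $p_i(s)$. Two integrations of $-G/F$ then give $r$.

For the last assertion, put $R_i=1/p_i'$ and
$H=\log|\kp|=\log|F^2R_1\cdots R_n|$, as in \cite[Remark 5.2]{TTW}. Then
\eqref{ODE_p} is the system $p_i'=\pl H/\pl R_i$, $R_i'=-\pl H/\pl p_i$. The
functions $\xi_i=q(p_i)R_i$ Poisson commute with one another, since they depend
on different pairs of canonical coordinates. Their differences commute with $H$
by (1). Finally,
\begin{align*}
    \det\frac{\pl(H,\,\xi_2-\xi_1,\ldots,\xi_n-\xi_1)}{\pl(R_1,\ldots,R_n)}
    =\sum_{i=1}^n\frac{1}{R_i}\prod_{j\neq i}q(p_j)
\end{align*}
is a nonzero rational function, so the integrals are independent on an open
dense set.
\end{proof}

\begin{rmk}\label{rmk_nonzero}
    The condition $p_i'\neq0$ is needed to define $\kp$ and $\xi_i$, and it
    already implies $F\neq0$. Indeed, \eqref{kappa_der} does not divide by $F$,
    so if $F$ vanishes at one point of a solution, it vanishes along the whole
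    solution. Then $\pl_iF=0$ by \eqref{ODE_p} and $E=0$ by \eqref{id1}, so
    $v=0$. For all but finitely many $s$, the matrices $p_j(s)\bfI+T$ are
    invertible. Hence $w=0$, and $c_0=\cdots=c_n=0$, which we have excluded.
\end{rmk}

\begin{rmk}\label{rmk_k2}
    The constants $k_1,k_2$ above are those of \cite[Theorem 5.5]{TTW}. The
    statement in the introduction of \cite{TTW} does not mention that $k_2$
    involves the value of the first integral $\kp$. When $D\neq0$, this
    dependence is unavoidable. Replacing $p(s)$ by $p(\ld s)$ with $\ld>0$
    preserves \eqref{ODE_p} and the values of $\xi_i'$, but multiplies both
    $\prod_j\xi_j$ and $\kp$ by $\ld^{-n}$. The same rescaling normalizes $\kp$
    to $\pm1$, and then $|k_2|=4|D|$ depends only on $a_0,a_1,c_{n-1},c_n$.
\end{rmk}

\section{Entire solutions}\label{sec_entire}

The special Lagrangian equation and the dHYM/LYZ equation with angle $\ta$ are
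\begin{align}\label{SL}
    \im\bigl(e^{-\ii\,\ta}\det(\bfI+\ii\,A)\bigr)=0
\end{align}
for $A=\nabla^2f$ and $A=\pl\bpl u$, respectively. In the latter case one also
requires the corresponding real part to be positive. Since
\begin{align*}
    \det(\bfI+\ii\,A)=e^{\ii\,\Ta}\prod_{j=1}^{n+1}\sqrt{1+\ld_j^2} ~,
\end{align*}
a function of constant phase $\Ta$ meets both requirements with $\ta=\Ta$.

\begin{proof}[Proof of Theorem~\ref{thm_entire}]
Let $\psi=\Ta/(n-1)$, so that $|\psi|<\frac{\pi}{2}$, and define
\begin{align*}
    f=e^{x_1}\cos x_2+\frac{\tan\psi}{2}\sum_{j=3}^{n+1}x_j^2 ~.
\end{align*}
The eigenvalues of $\nabla^2f$ are $e^{x_1}$, $-e^{x_1}$, and $n-1$ copies of
$\tan\psi$. Thus $f$ has phase $(n-1)\psi=\Ta$ on all of $\BR^{n+1}$. The
function $u(z)=4f(\re z)$ has complex Hessian $\nabla^2f(\re z)$, so it has
phase $\Ta$ on all of $\BC^{n+1}$. Neither function is a polynomial.
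\end{proof}

For $n=2$, \cite[Proposition 3.1 and Theorem 4.2]{TTW} also include the
critical phases $\pm\frac{\pi}{2}$. These are covered by the following example
of Warren \cite{Warren}, which also illustrates Theorem~\ref{thm_main}.

\begin{example}
    Let $n=2$ and consider $\sm_2(A)=1$. This equation has type $(1,0)$, with
    $F=p_1+p_2$ and $G=p_1p_2-1$. The functions
    \begin{align*}
        p_1=p_2=2e^s \quad\text{and}\quad r=\tfrac14e^{-s}-e^s
    \end{align*}
    satisfy \eqref{ODE_p} and \eqref{ODE_r}. Here $\kp=4$, $D=1$ and
    $\xi_1=\xi_2=2e^s+\frac12e^{-s}$, and indeed
    $(\xi_1')^2=-4+\xi_1\xi_2$.

    For the corresponding $f$ and $u$, we have
    $\re\det(\bfI+\ii\,A)=1-\sm_2(A)=0$. So the phase is constant and equals
    $\frac{\pi}{2}$ or $-\frac{\pi}{2}$. The eigenvalues at the origin are
    $2,2,-\frac34$, so the phase is $\frac{\pi}{2}$. The functions $-f$ and
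    $-u$ have phase $-\frac{\pi}{2}$.
\end{example}

\appendix
\section{Derivation of the ODE System}

We recall the computation behind \cite[Proposition 5.1]{TTW}. For both
functions in \eqref{ansatz}, the matrix $A$ has diagonal entries
$p_1,\ldots,p_n,f_{ss}$. Its $(i,n+1)$ and $(n+1,i)$ entries are $x_ip_i'$, and
all other entries vanish. Summing the principal minors of order $k+1$ gives
\begin{align*}
    \sm_{k+1}(A)=\sm_{k+1}(p)+f_{ss}\,\sm_k(p)
      -\sum_{i=1}^n(x_ip_i')^2\,\pl_i\sm_k(p)
    \qquad\text{for } k=0,\ldots,n ~,
\end{align*}
with $\sm_{n+1}(p)=0$. Since $f_{ss}=r''+\frac12\sum_ip_i''x_i^2$, the
left-hand side of \eqref{H_eqn} equals
\begin{align*}
    G+F\,r''+\frac12\sum_{i=1}^nx_i^2\,
      \bigl(F\,p_i''-2\,(p_i')^2\,\pl_iF\bigr) ~.
\end{align*}
This vanishes identically in $x_1,\ldots,x_n$ exactly when \eqref{ODE_p} and
\eqref{ODE_r} hold.

\end{document}
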